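\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Pert}{Pert}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

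\title{Categoricity spectra up to perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the categoricity spectra up to perturbation of countable
  continuous theories on the class of cardinals satisfying
  $\kappa^{\aleph_0}=\kappa$.
  They are exactly the $\Pi^1_2$ spectra of second order logic, with a
  real parameter.
  Each of them occurs for a complete theory of pure metric spaces under
  the Lipschitz distance.

  In particular, one such theory is categorical up to perturbation in an
  uncountable cardinal $\kappa$ if and only if $\kappa^{\aleph_0}>\kappa$.
  Thus, provably in ZFC, categoricity up to perturbation transfers neither
  upwards nor downwards, and this remains so above any threshold.
\end{abstract}

\maketitle

\section*{Introduction}

Morley's Theorem \cite{Morley} says that a countable theory which is
categorical in one uncountable cardinal is categorical in all of them.
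It was extended to metric structures by Ben Yaacov \cite{BY:Morley} and by
Shelah and Usvyatsov \cite{ShUs}.
In analysis, however, one often identifies two structures as soon as they
are isomorphic up to an arbitrarily small error, for example when their
Lipschitz or Banach-Mazur distance vanishes.
The perturbation systems of \cite{BY:Pert} formalise such identifications.
In \cite{BY:Topo}, Ben Yaacov showed that $\aleph_0$-stability up to
perturbation transfers to all cardinals and is equivalent to the existence of
suitable Morley ranks.
These are the first steps in the proof of Morley's Theorem, and one would
like to know how much of the theorem itself holds up to perturbation.

The closest earlier result is due to Hanson \cite{Hanson}, who works with the
slightly more general distortion systems.
He proved that approximate categoricity in one uncountable cardinal makes every
non-separable model approximately saturated.
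He left open the remaining step, namely whether approximately saturated models
of the same density character are approximately isomorphic.

Experience with other logics suggests that, even if the full theorem fails,
a transfer theorem should hold for sufficiently large cardinals.
In $\cL_{\omega_1\omega}$ categoricity can hold for a while and then stop
\cite{HartShelah}, but Shelah's eventual categoricity conjecture predicts that
in any abstract elementary class it either holds or fails from some point on.
A proof of this conjecture has recently been announced \cite{OpenAI}.
The familiar examples in which categoricity keeps alternating are Silver's
pseudo-elementary class (see \cite[Chapter~4]{Baldwin}), which relies on a
small definable set, and Hilbert spaces counted by cardinality instead of
density character \cite{LRV}.
Neither device is available here, the first being excluded by approximate
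saturation.

We show that there is nonetheless no eventual transfer theorem up to
perturbation, and we say exactly what happens instead on the cardinals with
$\kappa^{\aleph_0}=\kappa$.
For a countable first order theory $\Sigma$, let $\Sp(\Sigma)$ be the class of
infinite cardinals $\kappa$ such that every graph of size $\kappa$ expands to a
model of $\Sigma$.
These are the $\Pi^1_2$ spectra.
Writing out the definition shows that every categoricity spectrum up to
perturbation is of this form.
Our main result is the converse: for every $\Sigma$ there are a countable
stable theory and a perturbation system whose uncountable categoricity
cardinals are precisely those in
\begin{gather*}
  \{\kappa\colon \kappa^{\aleph_0}>\kappa\}\ \cup\ \Sp(\Sigma).
\end{gather*}
The theory may be taken to be one of bounded metric spaces with no further
structure, the perturbations being the bi-Lipschitz bijections.
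Thus categoricity may hold in every $\beth_{\alpha+\omega}$ and fail in every
$\beth_{\alpha+1}$.
It may also fail at the continuum and nowhere else, or exactly at the
inaccessible cardinals.

In Section~\ref{sec:Prelim} we recall the characterisation of perturbation
systems from \cite{BY:Topo} and prove the upper bound on the complexity of
spectra.

In Section~\ref{sec:Cert} we construct perturbation systems in which a
non-trivial perturbation has to exhibit expansions of models to a prescribed
theory.
The difficulty is that this requirement must survive composition and
restriction to elementary substructures.

A perturbation obtained in this way may still be an infinite composition of
ever smaller steps, in which case its endpoints need not admit such an
expansion.
In Section~\ref{sec:Towers} we introduce a particular stable theory and
find models of it for which such infinite compositions are of no help.
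This is the heart of the argument.
These models realise many types while omitting others.
In a different setting, such a combination was shown by Baldwin and Shelah
\cite{BaSh} to have second order strength.

In Section~\ref{sec:Main} we prove the main theorem, transfer it to the
Lipschitz distance, and list some consequences.

We refer to \cite{BBHU} for continuous logic and to \cite{Hodges} for
classical model theory.

\section{Perturbation systems and spectra}
\label{sec:Prelim}

\subsection{Perturbation systems}

A perturbation system $\fp$ for a continuous theory $T$ is given by lower
semi-continuous $[0,\infty]$-valued metrics $d_\fp$ on the type spaces
$\tS_n(T)$, compatible with changes of variables \cite[Section~4]{BY:Topo}.
A bijection $f\colon M\to N$ between models of $T$ is a
\emph{$\fp(r)$-perturbation} if $d_\fp(\tp(a),\tp(fa))\leq r$ for every finite
tuple $a$ in $M$.
We shall construct such systems using the following result.

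\begin{fct}[{\cite[Theorem~4.4]{BY:Topo}}]
  \label{fct:Char}
  Suppose that for all $r\geq0$ and $M,N\vDash T$ we are given a set
  $\Pert_r(M,N)$ of bijections from $M$ to $N$, and that:
  \begin{enumerate}
  \item $\Pert_r(M,N)=\bigcap_{r'>r}\Pert_{r'}(M,N)$.
  \item $\Pert_0(M,N)$ is the set of isomorphisms.
  \item The inverse of a member of $\Pert_r$ is in $\Pert_r$.
  \item The composition of members of $\Pert_r$ and $\Pert_{r'}$ is in
    $\Pert_{r+r'}$.
  \item For each $r$, the members of $\Pert_r$ have a common modulus of
    uniform continuity.
  \item An ultraproduct of members of $\Pert_r$ is in $\Pert_r$.
  \item If $f\in\Pert_r(M,N)$, $M_0\preceq M$ and $f(M_0)\preceq N$, then the
    restriction of $f$ to $M_0$ is in $\Pert_r(M_0,f(M_0))$.
  \end{enumerate}
  Then there is a unique perturbation system $\fp$ whose
  $\fp(r)$-perturbations are the members of $\Pert_r$.
\end{fct}

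For example, if $T$ is a theory of bounded metric spaces in the empty
signature, we may take for $\Pert_r$ the bijections $f$ such that $f$ and
$f^{-1}$ are $e^r$-Lipschitz.
We denote this system by $\Lip$.

\begin{dfn}
  A theory $T$ is \emph{$\fp$-$\kappa$-categorical} if for any two models
  $M,N$ of density character $\kappa$ and every $r>0$ there is a
  $\fp(r)$-perturbation from $M$ to $N$.
  The class of uncountable $\kappa$ for which this holds is denoted by
  $\Cat(T,\fp)$.
\end{dfn}

\begin{conv}
  \label{conv:Sorts}
  A classical structure with sorts $S_0,S_1,\ldots$ is viewed as a
  one-sorted metric structure as follows.
  Take the disjoint union of the sorts and of a singleton $S_\infty$, let
  distinct points of $S_i$ and $S_j$ be at distance $2^{-\min(i,j)}$, and name
  the sorts $S_i$ for $i<\omega$, the relations and the graphs of the functions.
  This respects ultraproducts and elementary substructures, and it identifies
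  the models of a complete classical theory with those of a complete continuous
  one.
  Infinite cardinality becomes density character.
  Perturbations of classical structures are always required to preserve the
  sorts, so they are isometries.
\end{conv}

\subsection{Second order spectra}

By a graph we mean a set with a symmetric irreflexive relation.

\begin{dfn}
  Let $\Sigma$ be a classical first order theory, possibly inconsistent, in a
  countable language containing that of graphs.
  Then $\Sp(\Sigma)$ is the class of infinite cardinals $\kappa$ such that every
  graph of size $\kappa$ has an expansion to a model of $\Sigma$.
  A class of this form is called a \emph{$\Pi^1_2$ spectrum}.
\end{dfn}

The infinite structures in any finite language are uniformly bi-interpretable
with the infinite graphs satisfying a certain sentence
\cite[Theorem~5.5.1]{Hodges}.
We therefore obtain no new classes if we use another finite language in place
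of that of graphs.
In particular, the spectrum of any second order sentence
$\forall\bar R\,\exists\bar S\,\varphi$, with $\varphi$ first order, is a
$\Pi^1_2$ spectrum.
Allowing $\Sigma$ to be infinite amounts to allowing a real parameter.

\begin{prp}
  \label{prp:Upper}
  Let $T$ be a countable continuous theory and $\fp$ a perturbation system for
  $T$.
  Then $\Cat(T,\fp)$ is the uncountable part of a $\Pi^1_2$ spectrum.
\end{prp}
\begin{proof}
  We may assume the signature is relational.
  Fix a countable dense family of formulae.
  Let $\zeta\subseteq\omega$ code the signature, the theory, and the closed
  sets $\{d_\fp\leq r\}\subseteq\tS_n(T)^2$ for $n<\omega$ and rational $r$.

  Consider structures on an uncountable set $X$ which carry a model
  $W\subseteq X$ of Robinson arithmetic, a pairing function on $X$, and a map
  $X\times W\to X$ satisfying the recursion equations for the iterated
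  projections.
  These are finitely many first order requirements.
  The statement that $W$ is non-standard is existential second order.
  If $W$ is standard, first order formulae can quantify over rationals, over
  our family of formulae, and over finite tuples in $X$.
  Moreover, countably many axioms about numerals then force a new predicate on
  $W$ to be $\zeta$.

  A \emph{presentation} consists of the following data.
  First, a relation which gives, by Dedekind cuts, the values of our formulae on
  all tuples from $X$, in such a way that $X$ becomes a dense subset of a model
  of $T$.
  Second, maps $\iota\colon X\to X$ and $n\colon X\to W$ such that
  $d(\iota x,\iota y)\geq2^{-n(x)}$ whenever $x\neq y$ and $n(x)=n(y)$.
  The models admitting a presentation on $X$ are exactly those of density
  character $|X|$ (to find $\iota$ and $n$, use maximal separated subsets of
  $X$).
  For standard $W$, being a presentation is first order in $\zeta$.

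  A perturbation between two presented models and its inverse can be described
  by two maps $X\times W\to X$, which send each point to a rapidly convergent
  sequence of approximations of its image.
  For standard $W$, it is first order in $\zeta$ that two such maps describe
  mutually inverse $\fp(r)$-perturbations.

  Thus $T$ is $\fp$-$|X|$-categorical if and only if every structure on $X$ in a
  certain finite language has the following property: either it does not
  consist of a standard $W$ with the coding apparatus, two presentations and a
  rational $r>0$, or there is a $\fp(r)$-perturbation between the presented
  models.
  By the above, this property amounts to having an expansion to a model of a
  fixed countable theory.
\end{proof}

\section{Perturbations which carry certificates}
\label{sec:Cert}

\subsection{Chains and records}

Throughout this section we fix:
\begin{itemize}
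\item A complete one-sorted classical theory $T_0$, with infinite models, in a
  countable language $\cL$.
\item Sets $\Delta_m$ of $\cL$-formulae, for $m\geq1$, such that every
  $\cL$-formula belongs, up to equivalence modulo $T_0$, to all but finitely
  many of them.
  They need not increase with $m$.
\item A theory $\Gamma\supseteq T_0$ with built-in Skolem functions, in a
  countable language $\cL^*\supseteq\cL$.
\end{itemize}
A model of $\Gamma$ is called a \emph{certificate}, and its $\cL$-reduct is
said to be \emph{certified}.
For two structures on the same set we write $C\equiv_mD$ if every formula of
$\Delta_m$ has the same interpretation in both.
Truth values are regarded as elements of $\mathbb{Z}/2$.

\begin{dfn}
  \label{dfn:Chain}
  Let $A$ and $B$ be models of $T_0$ with the same universe $X$, and let
  $r\geq0$.
  An \emph{$r$-chain} between $A$ and $B$ is a sequence $V=(V_m)_{m\geq1}$ of
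  finite sets of certificates with universe $X$ such that:
  \begin{itemize}
  \item[(C1)] $|V_m|\leq rm$.
  \item[(C2)] Every $\equiv_m$-class contains an even number of members of
    $V_m$.
  \item[(C3)] For every $\cL$-formula $\varphi$ and every tuple $a$ in $X$:
    \begin{gather*}
      \varphi^A(a)+\varphi^B(a)=\sum_m\sum_{C\in V_m}\varphi^C(a).
    \end{gather*}
  \end{itemize}
\end{dfn}

By (C2) the inner sum vanishes when $\varphi\in\Delta_m$.
So the sum in (C3) is finite, with a bound depending only on $\varphi$.
One may picture a possibly infinite path from $A$ to $B$, whose steps of level
$m$ join $\equiv_m$-equivalent certificates.

Enumerate the $\cL^*$-terms and the $\cL^*$-formulae in the variables
$x_0,x_1,\ldots$ as $(t_i)_{i<\omega}$ and $(\psi_i)_{i<\omega}$, allowing
repetitions, so that the free variables of $t_i$ and $\psi_i$ are among
$x_0,\ldots,x_i$.
Let $Y_j(X)=X^j\times\{0,1\}^j$.
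The \emph{record} of a certificate $C$ at $a\in X^j$ is
\begin{gather*}
  \rho^C(a)=\bigl((t_i^C(a))_{i<j},(\psi_i^C(a))_{i<j}\bigr)\in Y_j(X).
\end{gather*}
For a finite set $F$ of certificates on $X$, let $\rho^F(a)$ be the set of
elements of $Y_j(X)$ which equal $\rho^C(a)$ for an odd number of $C\in F$.
Then
\begin{gather*}
  |\rho^F(a)|\leq|F|,\qquad \rho^{F\sd F'}(a)=\rho^F(a)\sd\rho^{F'}(a).
\end{gather*}
We say that two certificates on $X$ \emph{agree on} $X_0\subseteq X$ if they
give the same values to all terms and formulae at all tuples from $X_0$.
Here $X_0$ need not be closed under the terms.

\begin{lem}
  \label{lem:Separate}
  Let $F$ be a finite set of certificates on $X$ and let
  $\varnothing\neq X_0\subseteq X$.
  Every finite tuple in $X_0$ extends to arbitrarily long tuples $a$ in $X_0$
  such that, for $C,D\in F$, we have $\rho^C(a)=\rho^D(a)$ if and only if $C$
  and $D$ agree on $X_0$.
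\end{lem}
\begin{proof}
  For each pair which does not agree on $X_0$, append a tuple at which some term
  or formula takes different values.
  With its variables renamed accordingly, that term or formula has an index in
  our enumeration.
  Now extend the tuple until its length exceeds all these indices.
\end{proof}

\subsection{The perturbation system}

For $m,j,k\geq1$ let $H_{m,j,k}(X)$ be a copy of the set
\begin{gather*}
  \{(a,s)\colon a\in X^j,\ s\subseteq Y_j(X),\ |s|\leq k\}.
\end{gather*}
These are imaginary sorts of the pure set $X$.
For $A\vDash T_0$ with universe $X$, let $\widehat A$ be the expansion of $A$ by
all these sorts, with the relations which describe their members in terms of
$X$.
The structures $\widehat A$ are, up to canonical isomorphism, the models of a
complete countable theory $\widehat T_0$, which depends only on $T_0$.
The construction commutes with ultraproducts, and the elementary substructures
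of $\widehat A$ are the $\widehat A_0$ for $A_0\preceq A$.

\begin{thm}
  \label{thm:System}
  There is a perturbation system $\fp$ for $\widehat T_0$ with the following
  property.
  A bijection $A\to B$ between models of $T_0$ extends to a
  $\fp(r)$-perturbation $\widehat A\to\widehat B$ if and only if, when we use it
  to identify the two universes, there is an $r$-chain between $A$ and $B$.
\end{thm}
\begin{proof}
  Let $f\colon\widehat A\to\widehat B$ be a sort-preserving bijection.
  Identify the home sorts, by means of $f$, with a single set $X$.
  Then $f$ is a permutation of each $H_{m,j,k}(X)$.
  We put $f$ in $\Pert_r$ if there is an $r$-chain $V$ between $A$ and $B$ such
  that on each sort $H_{m,j,k}$:
  \begin{gather}
    \label{eq:Toggle}
    f(a,s)=f^{-1}(a,s)=\bigl(a,s\sd\rho^{V_m}(a)\bigr)
    \qquad\text{whenever }|s|\leq k-\lfloor rm\rfloor.
  \end{gather}
  Every $r$-chain arises in this way.
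  Indeed, send $(a,s)$ to $(a,s\sd\rho^{V_m}(a))$ when the latter set has at
  most $k$ elements, and fix $(a,s)$ otherwise.
  This is an involution satisfying \eqref{eq:Toggle}.

  The chain is determined by $f$, independently of $r$.
  To see this, take $s=\varnothing$ and $k$ large.
  If $V$ and $V'$ both satisfy \eqref{eq:Toggle}, we get
  $\rho^{V_m\sd V'_m}(a)=\varnothing$ for all $a$.
  Then $V_m=V_m'$ by Lemma~\ref{lem:Separate} with $X_0=X$.

  We now verify the conditions of Fact~\ref{fct:Char}.
  The sets $\Pert_r$ increase with $r$.
  Condition (i) follows from the uniqueness of the chain, since for each $m$ we
  have $\lfloor r'm\rfloor=\lfloor rm\rfloor$ for $r'>r$ close enough to $r$.
  For $r=0$ all the $V_m$ are empty, so (C3) says that $A=B$ and
  \eqref{eq:Toggle} says that $f$ is the identity.
  This gives (ii).
  Conditions (iii) and (v) are clear.

  For (iv), let $V$ and $V'$ be the chains of the two maps.
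  Then $(V_m\sd V'_m)_m$ is an $(r+r')$-chain between the outer structures.
  It satisfies \eqref{eq:Toggle} for the composition, because
  $|\rho^{V_m}(a)|\leq\lfloor rm\rfloor$,
  $|\rho^{V'_m}(a)|\leq\lfloor r'm\rfloor$, and
  $\lfloor rm\rfloor+\lfloor r'm\rfloor\leq\lfloor(r+r')m\rfloor$.

  For (vi), let $f_i\in\Pert_r$ have chain $V^i$, and let $\cU$ be an
  ultrafilter on the index set.
  For each $m$ the size of $V^i_m$ is constant on a set in $\cU$.
  Enumerate these sets as lists of $\equiv_m$-equivalent pairs, take
  ultraproducts term by term, and let $V_m$ consist of the certificates which
  occur an odd number of times in the resulting list.
  Then (C1) and (C2) hold.
  Conditions (C3) and \eqref{eq:Toggle} follow from \L o\'s's Theorem, since
  each instance of them involves a bounded number of certificates.

  For (vii), let $f\in\Pert_r(\widehat A,\widehat B)$ have chain $V$, and suppose
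  that $f$ maps $\widehat A_0\preceq\widehat A$ onto
  $\widehat B_0\preceq\widehat B$.
  Let $X_0$ be the common universe of $A_0$ and $B_0$.
  Applying \eqref{eq:Toggle} to $(a,\varnothing)$, with $k$ large, we get
  \begin{gather}
    \label{eq:Closed}
    \rho^{V_m}(a)\subseteq Y_j(X_0)\qquad\text{for all }a\in X_0^j.
  \end{gather}
  Partition $V_m$ according to agreement on $X_0$, and let $C$ lie in a class of
  odd size.
  For $a$ as in Lemma~\ref{lem:Separate} we have $\rho^C(a)\in\rho^{V_m}(a)$.
  By \eqref{eq:Closed}, the set $X_0$ is therefore closed under all the terms of
  $C$.
  As $\Gamma$ has Skolem functions, the restriction of $C$ to $X_0$ is an
  elementary substructure of $C$, and so a certificate.
  Let $V^0_m$ be the set of these restrictions.
  It has one member for each class of odd size.

  A class of even size contributes nothing to (C3) or to $\rho^{V_m}(a)$ when $a$
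  lies in $X_0$.
  Hence $V^0$ satisfies (C1), (C3) and \eqref{eq:Toggle}.
  Finally, fix an interpretation of $\Delta_m$ on $X_0$.
  The members of $V_m$ which induce it form a union of $\equiv_m$-classes, so
  their number is even.
  They also form a union of agreement classes, of which an even number must
  therefore have odd size.
  This is (C2) for $V^0$.
\end{proof}

\begin{cor}
  \label{cor:Step}
  Suppose that $A$ and $B$ are certified and that some bijection $A\to B$
  preserves the truth values of all formulae of $\Delta_m$.
  Then there is a $\fp(2/m)$-perturbation $\widehat A\to\widehat B$.
\end{cor}
\begin{proof}
  Identify the universes along the bijection and choose certificates $C$ and $D$
  expanding $A$ and $B$.
  Let $V_m=\{C\}\sd\{D\}$, and $V_l=\varnothing$ for $l\neq m$.
\end{proof}

\begin{rmk}
  If only finitely many $V_m$ are non-empty and $A\neq B$, then (C3) forces both
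  $A$ and $B$ to be certified.
  For an infinite chain it only forces them to be pointwise limits of certified
  structures, which in general says nothing.
  The purpose of the next section is to choose $T_0$ and $\Delta_m$ so that
  infinite chains also yield information.
\end{rmk}

\section{Towers}
\label{sec:Towers}

\subsection{Basic properties}

The following is a graded, ternary variant of the algebras of J\'onsson and
Tarski \cite{JT}.

\begin{dfn}
  A \emph{tower} consists of sets $X_n$ for $n<\omega$, bijections
  \begin{gather*}
    X_n\to X_{n+1}^3,\qquad z\mapsto(z^0,z^1,z^2),
  \end{gather*}
  and constants $e_i\in X_0$ for $i<\omega$.
  For a word $s$ in the letters $0,1,2$ we define the \emph{component} $z^s$ by
  $z^\varnothing=z$ and $z^{sa}=(z^s)^a$.
  We require that for each $n$ the elements $e_i^s$, for $i<\omega$ and $|s|=n$,
  be pairwise distinct.

  We call $z^0$ and $z^1$ the \emph{heads} of $z$, and $z^2$ its \emph{body}.
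  The members of $X_n$ are said to have \emph{depth} $n$.
\end{dfn}

Inside a word, $0^n$ and $1^n$ denote repeated letters.
We shall often use the fact that the components of an element at finitely many
words, none of which is an initial segment of another, can be prescribed
freely.

We present a tower as a one-sorted structure on $X=X_0$.
The language $\cL$ has the constants $e_i$ and, for words $s,t$ of equal length,
a relation $E_{s,t}(x,y)$ which says that $x^s=y^t$.
Write $[x]_n=x^{0^n}$.
The map $x\mapsto[x]_n$ identifies $X_n$ with $X/E_{0^n,0^n}$, and the map
$z\mapsto z^a$ on $X_n$ is then given by $E_{0^na,0^{n+1}}$.
That the relations arise from bijections in this manner is expressed by first
order axioms.
From now on $T_0$ is the theory of towers.
Each of its reducts to a finite language is interpretable in an infinite set
with constants, so $T_0$ is stable.
Its completeness will follow from Lemma~\ref{lem:Reducts}.

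Two towers on the same set $X$ \emph{share} $X_n$ if they have the same relation
$E_{0^n,0^n}$.
They \emph{share the heads at depth $n$} if they share $X_n$ and $X_{n+1}$ and
have the same maps $z\mapsto z^0$ and $z\mapsto z^1$ on $X_n$.
Sharing the body at depth $n$ is defined likewise.

\begin{dfn}
  For an element $z$ of any depth, let $P(z)$ be the condition $z^{20}=z^{22}$.
  A tower is \emph{grounded} if it has no infinite sequence of elements
  satisfying $P$ in which each is a component, of greater depth, of the
  preceding one.
\end{dfn}

\subsection{The graph of a tower}

A \emph{thread} in a tower is a sequence $d=(d_l)_{l<\omega}$ with $d_l\in X_l$.
Its \emph{germ} is its class modulo eventual equality.

\begin{dfn}
  Let $A$ be a tower.
  The germ of $d$ is a \emph{vertex} if there is $c\in X$ such that
  $c^{1^l0}=d_{l+1}$ for all large $l$.
  The tower is \emph{full} if every germ is a vertex.

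  An ordered pair of vertices, the germs of $d$ and $d'$, is an \emph{edge} if
  there is $x\in X$ such that for all large $l$ the element $z=[x]_l$ satisfies
  \begin{gather}
    \label{eq:Edge}
    z^{100}=z^{101}=d_{l+3},\qquad z^{110}=z^{111}=d'_{l+3}.
  \end{gather}
  We denote by $G(A)$ the set of vertices equipped with this binary relation.
\end{dfn}

In the definition of a vertex we may modify $c$ so that $c^{1^l0}=d_{l+1}$ for
\emph{all} $l$.
Let $\theta(x)=\{\theta_l(x)\colon l<\omega\}$, where $\theta_l(x)$ says that
the components of $[x]_l$ at $100$, $101$, $110$ and $111$ are all equal.
This partial type is finitely satisfiable in every tower.

\begin{lem}
  \label{lem:Graph}
  \begin{enumerate}
  \item If $A$ is a full tower of size $\kappa$, then $\kappa^{\aleph_0}=\kappa$
    and $|G(A)|=\kappa$.
  \item If $A$ is full and $G(A)$ is irreflexive, then $A$ omits $\theta$.
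  \item If $A$ and $B$ share the heads at all large depths, then
    $G(A)\cong G(B)$, and $A$ is full if and only if $B$ is.
  \end{enumerate}
\end{lem}
\begin{proof}
  There are $\kappa^{\aleph_0}$ threads, each germ contains $\kappa$ of them, and
  there are at least $\kappa$ germs.
  Since there are at most $\kappa$ vertices, (i) follows.
  In a full tower a realisation of $\theta$ witnesses an edge from a vertex to
  itself, which gives (ii).
  For (iii), observe that the germ of $d$ is a vertex if and only if for all
  large $n$ there is $c\in X_n$ with $c^{1^{l-n}0}=d_{l+1}$ for all $l\geq n$.
  This condition, like the definition of an edge, refers only to heads at large
  depths.
\end{proof}

\begin{lem}
  \label{lem:Existence}
  Let $\kappa$ be infinite with $\kappa^{\aleph_0}=\kappa$, and let $G$ be a graph
  of size $\kappa$.
  Then there is a full grounded tower $M$ of size $\kappa$ with $G(M)\cong G$.
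\end{lem}
\begin{proof}
  We may assume that the vertex set of $G$ is $\kappa\times\omega_1$.
  We work in a $\kappa^+$-saturated tower, with elements of all depths.
  Given a set $B$ of elements which contains the constants, consider all $z$ such
  that for some $k$ every $z^s$ with $|s|=k$ is a component of a member of $B$.
  These form a tower of size $|B|$, which we say is \emph{generated} by $B$.
  Call an element \emph{plain} if its components at distinct words of the same
  length are distinct.
  The constants are plain, and so are the components of a plain element.

  For each thread $d$ choose $c_d$ of depth $0$ such that, for all $l$,
  $c_d^{1^l0}=d_{l+1}$ and $c_d^{1^l2}$ is a component of $e_0$.
  For each pair of threads $d,d'$ choose $x_{d,d'}$ of depth $0$ such that, for
  all $l$, the element $z=[x_{d,d'}]_l$ satisfies \eqref{eq:Edge} and $z^2$,
  $z^{12}$, $z^{102}$, $z^{112}$ are components of $e_0$.

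  We define increasing towers $M_\alpha$ of size $\kappa$, for $\alpha<\omega_1$,
  and label the germs of their threads by vertices of $G$.
  The tower $M_\alpha$ is generated by:
  \begin{itemize}
  \item the constants and all $M_\beta$ with $\beta<\alpha$;
  \item $\kappa$ plain elements of depth $0$, which have no components in common
    with each other or with the earlier $M_\beta$;
  \item all $c_d$, where $d$ is a thread of some earlier $M_\beta$;
  \item all $x_{d,d'}$, where $d,d'$ are threads of some earlier $M_\beta$ whose
    labels are adjacent in $G$.
  \end{itemize}
  As $\kappa^{\aleph_0}=\kappa$, this tower has size $\kappa$.
  Exactly $\kappa$ of its germs have not yet been labelled, and we label them
  bijectively by $\kappa\times\{\alpha\}$.

  Let $M=\bigcup_\alpha M_\alpha$.
  Every thread of $M$ lies in some $M_\alpha$.
  So $M$ is full, its vertices are labelled bijectively by those of $G$, and
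  adjacent labels give edges of $G(M)$.

  We claim that for every $y\in M$ and every infinite word $u$, one of the
  following holds for all long enough initial segments $s$ of $u$:
  \begin{itemize}
  \item[(a)] $y^s$ is plain.
  \item[(b)] $u=s1^\omega$, and $y^s=c_d^{1^l}$ for some $l$ and some generator
    $c_d$.
  \item[(c)] $u=s0^\omega$, and $y^s=[x_{d,d'}]_l$ for some $l$ and some generator
    $x_{d,d'}$.
  \end{itemize}
  Each alternative persists when $s$ is lengthened.
  Arguing by induction on $\alpha$, we may therefore assume that $y$ is one of the
  generators of $M_\alpha$, and only $c_d$ and $x_{d,d'}$ need attention.
  Starting from $c_d$, any word other than $1^\omega$ leads to a component of
  $e_0$ or to an element of an earlier $M_\beta$.
  The same holds for $x_{d,d'}$ and any word other than $0^\omega$.
  This proves the claim.

  In all three cases $y^s$ has a plain body, so $P(y^s)$ fails.
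  Thus $M$ is grounded.
  If $x$ witnesses an edge, apply the claim to $x$ and $u=0^\omega$.
  Case (a) contradicts \eqref{eq:Edge}, so we are in case (c), and the edge is
  the one witnessed by the generator $x_{d,d'}$.
  Hence $G(M)\cong G$.
\end{proof}

\subsection{The sets \texorpdfstring{$\Delta_m$}{Delta m}}

The idea is that the heads of an element $z$ carry an instruction, and
$\Delta_m$ requires the body of $z$ to react to it.
The reaction consists of copying a further instruction into a deep component of
$z$, where a later $\Delta_{m'}$ will read it.

Let $n_1=0$ and $n_{m+1}=n_m+m(m+3)$, and put
\begin{gather*}
  J_m=\{n_m+i(m+3)\colon 0\leq i<m\}.
\end{gather*}
For $n\in J_m$ write $n^+=n+m+3$, so that $n^+\leq n_{m+1}$.

Let $n\in J_m$ and $z\in X_n$.
The elements $z^{00w}$, for $w\in\{0,1\}^{m+1}$, lie in $X_{n^+}$ and are
obtained from $z$ by taking heads only.
There are $2^{m+1}\geq2m+1$ such words.
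Let $\nu(z)=z^{001^{m+1}}$, and let $\pi(z)$ be the tuple of the $z^{00w}$ for
some fixed list of $2m$ of the remaining words.

A \emph{query} is a Boolean combination of equations $y_i^s=y_j^t$ with
$|s|=|t|$, the variables ranging over elements of a single depth.
For each $m$, enumerate as $(\varphi_{m,i},k_{m,i})_{i<\omega}$ all pairs
consisting of a query in $2m$ variables and an integer $k\geq2$.

For $k\geq2$ let $S_k(z)$ be the following condition, in which $z'$ stands for
$z^{21^{k-1}}$:
\begin{gather*}
  P(z)\ \wedge\ P(z')\ \wedge\ (z')^0=(z^0)^{1^k}.
\end{gather*}
For $n\in J_m$, $i<\omega$ and $z\in X_n$, let $U_{n,i}(z)$ say that
$\nu(z)=[e_i]_{n^+}$ and that
\begin{gather*}
  \bigl(\varphi_{m,i}(\pi(z))\wedge S_{k_{m,i}}(z)\bigr)\ \vee\
  \bigl(\neg\varphi_{m,i}(\pi(z))\wedge P(z)\bigr).
\end{gather*}

\begin{dfn}
  The set $\Delta_m$ consists of all formulae built by connectives and
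  quantifiers from the following ones, in arbitrary variables:
  \begin{enumerate}
  \item $x=y$, and $x=e_i$ for $i<\omega$.
  \item $E_{s,t}(x,y)$ for $|s|=|t|\leq n_m$.
  \item $E_{0^la,0^{l+1}}(x,y)$ for $l<n_{m+1}$ and $a\in\{0,1\}$.
  \item $U_{n,i}([x]_n)$ for $n\in J_m$ and $i<\omega$.
  \end{enumerate}
\end{dfn}

By the first two items, every $\cL$-formula is equivalent to a member of
$\Delta_m$ for all large $m$.

\begin{lem}
  \label{lem:Reducts}
  Let $A$ and $B$ be towers of the same uncountable size $\kappa$, and let
  $m\geq1$.
  Then there is a bijection $A\to B$ preserving all formulae of $\Delta_m$.
  In particular, $T_0$ is complete.
\end{lem}
\begin{proof}
  All the sets $X_l^A$ and $X_l^B$ have size $\kappa$.
  By descending induction on $l\leq n_{m+1}$ we define bijections
  $f_l\colon X_l^A\to X_l^B$ which respect the elements $e_i^s$ with $|s|=l$.
  For $l=n_{m+1}$ any such bijection will do, and one exists because $\kappa$ is
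  uncountable.

  Let $n_m\leq l<n_{m+1}$.
  A \emph{fibre} is the set of all $z\in X_l$ with given heads $(a,b)$.
  It has size $\kappa$, since the body is arbitrary.
  We map the fibre over $(a,b)$ onto the fibre over $(f_{l+1}a,f_{l+1}b)$.
  A fibre contains at most one $e_i^s$, and corresponding fibres contain
  corresponding ones, so these elements can be respected.

  When $l=n\in J_m$ we must respect the $U_{n,i}$ as well.
  The function $\nu$ is constant on each fibre.
  It takes the value $[e_i]_{n^+}$ on a fibre if and only if it does so on the
  corresponding one, because the maps already defined commute with heads.
  Such a fibre contains no $e_j^s$, since $e_j^{s001^{m+1}}\neq[e_i]_{n^+}$, and
  it meets no $U_{n,i'}$ with $i'\neq i$.
  On this fibre $\pi$ is constant, so $U_{n,i}$ coincides either with $P$ or with
  some $S_k$.
  In terms of the body $y=z^2$, the condition $P(z)$ says that $y^0=y^2$.
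  The condition $S_k(z)$ says in addition that $y^{1^{k-1}20}=y^{1^{k-1}22}$ and
  that $y^{1^{k-1}0}$ has a value determined by the fibre.
  As $k\geq2$, none of the five words involved is an initial segment of another.
  In either case, therefore, $U_{n,i}$ splits the fibre into two sets of size
  $\kappa$.
  The same is true in $B$, so $f_n$ can be chosen to respect $U_{n,i}$.

  For $l<n_m$ let $f_l$ act as $f_{l+1}$ on each of the three components.
  Then $f_0$ is as required.
\end{proof}

\subsection{Chains which end in a full grounded tower}

In this subsection we fix a tower $M$ with universe $X$ and, for each $m\geq1$,
a set $\cV_m$ of at most $m$ towers with universe $X$.
The sets $X_l$ are those of $M$.

A \emph{test} is an $\cL$-sentence with parameters in $X$.
It has \emph{depth $n$} if the only relation symbols in it, besides equality,
are of the form $E_{0^ns,0^nt}$.
It is \emph{$m$-invariant} if it has the same truth value in $C$ and in $D$
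whenever $j\geq m$, $C,D\in\cV_j$ and $C\equiv_jD$.
For towers $A,B$ on $X$ we write
\begin{gather*}
  A\sim_{m,n}B
\end{gather*}
if $A$ and $B$ satisfy the same $m$-invariant tests of depth $n$.
This equivalence relation becomes finer as $m$ grows and coarser as $n$ grows.

\begin{lem}
  \label{lem:Share}
  \begin{enumerate}
  \item If $A\sim_{m,n}B$, then $A$ and $B$ have the same constants, share the
    heads at depths $n\leq l<n_{m+1}$, and share the body at depths
    $n\leq l<n_m$.
  \item For $n\in J_m$ and $x\in X$, the test $P([x]_n)$ has depth $n$ and is
    $(m+1)$-invariant.
  \end{enumerate}
\end{lem}
\begin{proof}
  The formulae expressing the data in (i) have depth $n$ and belong to $\Delta_j$
  for every $j\geq m$.
  The test in (ii) is $E_{0^n20,0^n22}(x,x)$, and $n+2\leq n_{m+1}$.
\end{proof}

An instruction at depth $n$ can only ask about elements of depth $n^+$.
We now choose a depth at which this loses no information about $\cV_m$.
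Say that two towers on $X$ \emph{coincide from $n$} if they have the same
constants and the same relations $E_{0^ns,0^nt}$.
For $n=n_m+i(m+3)$ with $0\leq i\leq m$, this gives $m+1$ increasingly coarse
equivalence relations on $\cV_m$.
Since $|\cV_m|\leq m$, two consecutive ones are equal.
So we may fix $\ell_m\in J_m$ such that
\begin{gather}
  \label{eq:Pigeon}
  \text{members of $\cV_m$ which coincide from $\ell_m^+$ also coincide from
    $\ell_m$.}
\end{gather}

\begin{lem}
  \label{lem:Level}
  Let $n=\ell_m$, and let $A$ be a tower on $X$ with $A\sim_{m,n}M$ and
  $A\not\sim_{m+1,n}M$.
  Then there is $B\in\cV_m$ with $B\sim_{m+1,n}M$ and with the following
  property.
  For every $k\geq2$ there is $d\in X_{n+2}$ such that, for all $z\in X_n$ with
  $z^{00}=d$,
  \begin{gather*}
    A\vDash P(z)\quad\Longrightarrow\quad B\vDash S_k(z).
  \end{gather*}
\end{lem}
\begin{proof}
  Write $\sim$ for $\sim_{m+1,n}$.
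  Consider the finitely many $\sim$-classes of $A$, of $M$ and of the members of
  $\cV_m$.
  Join two of them if they contain towers $C,D\in\cV_m$, respectively, with
  $C\equiv_mD$.
  The $(m+1)$-invariant tests of depth $n$ are closed under Boolean operations and
  separate these classes.
  So one such test holds on exactly those of them which lie in the connected
  component of $M$.
  This test is $m$-invariant, and therefore holds in $A$.
  Thus the classes of $A$ and $M$ are connected.
  A shortest path between them has the form
  \begin{gather*}
    A\sim C_1\equiv_mD_1\sim C_2\equiv_mD_2\sim\cdots\sim C_t\equiv_mD_t\sim M,
  \end{gather*}
  where $t\geq1$ and $C_j,D_j\in\cV_m$.
  Let $B=D_t$ and $F=\{C_1,\ldots,C_t,D_1,\ldots,D_{t-1}\}$.

  All the towers on the path are $\sim_{m,n}$-equivalent to $M$.
  By Lemma~\ref{lem:Share} they have the same constants as $M$, and share with it
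  the heads at depths $n\leq l<n^+$.
  In particular they share $X_n$ and $X_{n^+}$ with $M$, and compute $z^{00}$,
  $\nu(z)$ and $\pi(z)$ as $M$ does.

  Since the path is shortest, no member of $F$ is $\sim$-equivalent to $M$.
  So none of them coincides with $B$ from $n$, and by \eqref{eq:Pigeon} none
  coincides with $B$ from $n^+$.
  Each member of $F$ therefore differs from $B$ on some equation between
  components of two elements of $X_{n^+}$.
  As $|F|\leq m$, there are a query $\varphi$ and a tuple $b\in X_{n^+}^{2m}$ such
  that $\varphi(b)$ holds in $B$ and fails in every member of $F$.

  Given $k$, let $i$ be such that $(\varphi_{m,i},k_{m,i})=(\varphi,k)$.
  Choose $d\in X_{n+2}$ so that $z^{00}=d$ implies $\pi(z)=b$ and
  $\nu(z)=[e_i]_{n^+}$.
  For such $z$, the condition $U_{n,i}(z)$ is equivalent to $P(z)$ in every member
  of $F$, and to $S_k(z)$ in $B$.
  Now $P(z)$ is preserved by $\sim$, by Lemma~\ref{lem:Share}, while $U_{n,i}(z)$
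  is preserved by $\equiv_m$.
  Hence if $P(z)$ holds in $A$, it holds in $C_1,D_1,\ldots,C_t$ in turn, and then
  $S_k(z)$ holds in $B$.
\end{proof}

\begin{thm}
  \label{thm:Block}
  Assume that $M$ is full and grounded, and let $N$ be a tower on $X$ with
  $N\sim_{1,0}M$.
  Then some member of $\{N\}\cup\bigcup_m\cV_m$ shares the heads with $M$ at all
  large depths.
\end{thm}
\begin{proof}
  We define towers $A_m$ with $A_m\sim_{m,\ell_m}M$, starting from $A_1=N$ (note
  that $\ell_1=0$).
  If $A_m\sim_{m+1,\ell_m}M$, let $A_{m+1}=A_m$.
  Otherwise call $m$ \emph{active}, and let $A_{m+1}\in\cV_m$ be the tower
  obtained by applying Lemma~\ref{lem:Level} to $A_m$.
  In both cases
  \begin{gather}
    \label{eq:Next}
    A_{m+1}\sim_{m+1,\ell_m}M,
  \end{gather}
  and the construction can continue since $\ell_{m+1}\geq\ell_m$.
  By Lemma~\ref{lem:Share}, $A_{m+1}$ shares with $M$ the body at depth $\ell_m$
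  and the heads at all depths in the interval $[\ell_m,n_{m+2})$.
  This interval contains $\ell_{m+1}$.

  If only finitely many $m$ are active, the sequence $(A_m)$ is eventually
  constant, and its eventual value is as required.
  So assume, towards a contradiction, that infinitely many are active.

  For active $m$, let $m'$ be the next active number and let
  $k_m=\ell_{m'}-\ell_m\geq2$.
  Then $A_{m+1}=A_{m+2}=\cdots=A_{m'}$.
  By the above:
  \begin{itemize}
  \item[$(*)$] $A_{m'}$ shares with $M$ the body at depth $\ell_m$ and the heads at
    all depths in $[\ell_m,\ell_{m'}]$.
  \end{itemize}
  Let $d_m\in X_{\ell_m+2}$ be the element provided by Lemma~\ref{lem:Level} for
  $k=k_m$.
  Since $M$ is full, there is $c\in X$ such that for every active $m$ the element
  $c_m=c^{1^{\ell_m+1}}$ satisfies $c_m^0=d_m$.
  Here components are computed in $M$, and $c_{m'}=c_m^{1^{k_m}}$.

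  By induction on active $m$ we find $z_m\in X_{\ell_m}$ such that $z_m^0=c_m$ in
  $M$ and $P(z_m)$ holds in $A_m$.
  For the first active $m$ we simply choose in $A_m$ an element with head $c_m$
  and a suitable body, recalling that $A_m$ and $M$ share the heads at depth
  $\ell_m$.
  Given $z_m$, we have $z_m^{00}=d_m$, so $S_{k_m}(z_m)$ holds in
  $A_{m+1}=A_{m'}$.
  Let
  \begin{gather*}
    z_{m'}=z_m^{21^{k_m-1}}.
  \end{gather*}
  By $(*)$, this is the same element whether computed in $A_{m'}$ or in $M$.
  The condition $S_{k_m}(z_m)$ tells us that in $A_{m'}$ we have $P(z_{m'})$ and
  $z_{m'}^0=(z_m^0)^{1^{k_m}}$.
  By $(*)$ again, the last equation holds in $M$, where its right hand side is
  $c_{m'}$.
  This completes the induction.

  The condition $S_{k_m}(z_m)$ also includes $P(z_m)$, which thus holds in
  $A_{m+1}$.
  By \eqref{eq:Next} and Lemma~\ref{lem:Share}(ii), it holds in $M$.
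  So in $M$ all the $z_m$ satisfy $P$, and each is a component of greater depth of
  the preceding one.
  This is impossible, as $M$ is grounded.
\end{proof}

\section{Categoricity spectra}
\label{sec:Main}

\subsection{Realising a spectrum}

It remains to choose the certificates.
We use Chang's reduction of infinitary sentences to omitting types.

\begin{fct}[\cite{Chang}; see also {\cite[Chapter~6]{Baldwin}}]
  \label{fct:Chang}
  For every sentence $\sigma$ of $\cL_{\omega_1\omega}$ in a countable language
  there are a first order theory $\Gamma_0$ in a larger countable language and
  partial types $p_i(\bar x_i)$, for $i<\omega$, such that the models of $\sigma$
  are exactly the reducts of the models of $\Gamma_0$ which omit every $p_i$.
\end{fct}

Let $\Sigma$ be a countable theory in a language containing that of graphs.
Call a tower $A$ \emph{$\Sigma$-bad} if $A$ is full and $G(A)$ is a graph with no
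expansion to a model of $\Sigma$.
Otherwise call it \emph{$\Sigma$-good}.

\begin{lem}
  \label{lem:Gamma}
  There is a countable theory $\Gamma\supseteq T_0$ with built-in Skolem functions
  such that every $\Sigma$-good tower is certified, and every certified tower
  which omits $\theta$ is $\Sigma$-good.
\end{lem}
\begin{proof}
  Each $c\in X$ determines a vertex, and every vertex arises in this way.
  Equality of vertices and the edge relation are definable on $X$ in
  $\cL_{\omega_1\omega}$.
  Hence the $\Sigma$-good towers are the $\cL$-reducts of the models of a sentence
  $\sigma$ of $\cL_{\omega_1\omega}$ in a larger countable language.
  This sentence says that $T_0$ holds and that one of three things happens: new
  constants $b_l$ give a thread $([b_l]_l)_l$ whose germ is not a vertex; or
  $G(A)$ is not a graph; or new symbols on $X$ induce an expansion of $G(A)$ to a
  model of $\Sigma$.

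  Let $\Gamma_0$ and $p_i=\{\chi_{i,l}(\bar x_i)\colon l<\omega\}$ be given by
  Fact~\ref{fct:Chang}.
  Add to $T_0\cup\Gamma_0$ new function symbols $g_i$ and, for all $i$ and $k$,
  the axiom
  \begin{gather*}
    \forall\bar x_i\ \Bigl(\bigwedge_{l<k}\chi_{i,l}(\bar x_i)\rightarrow
    \bigwedge_{l<k}\theta_l\bigl(g_i(\bar x_i)\bigr)\Bigr).
  \end{gather*}
  Let $\Gamma$ be a Skolemisation of the result.
  A model of $\Gamma$ which omits $\theta$ omits every $p_i$, so its $\cL$-reduct
  is $\Sigma$-good.
  Conversely, a $\Sigma$-good tower expands to a model of $\Gamma_0$ omitting
  every $p_i$.
  In this expansion the new axioms require each value of $g_i$ to satisfy only a
  finite part of $\theta$, which can always be arranged.
\end{proof}

\begin{thm}
  \label{thm:Realise}
  Let $T=\widehat T_0$, where $T_0$ is the theory of towers.
  Then $T$ is complete, countable and stable, and for every $\Pi^1_2$ spectrum
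  $\Sp(\Sigma)$ there is a perturbation system $\fp$ for $T$ such that
  \begin{gather*}
    \Cat(T,\fp)=\{\kappa>\aleph_0\colon
    \kappa^{\aleph_0}>\kappa\text{ or }\kappa\in\Sp(\Sigma)\}.
  \end{gather*}
\end{thm}
\begin{proof}
  The theory $T$ is obtained from the complete stable theory $T_0$ by adding
  countably many imaginary sorts, which gives the first assertion.
  Let $\fp$ be given by Theorem~\ref{thm:System}, for the sets $\Delta_m$ of
  Section~\ref{sec:Towers} and the theory $\Gamma$ of Lemma~\ref{lem:Gamma}.
  Let $\kappa$ be uncountable.

  Suppose first that $\kappa^{\aleph_0}>\kappa$ or $\kappa\in\Sp(\Sigma)$.
  By Lemma~\ref{lem:Graph}(i), every tower of size $\kappa$ is $\Sigma$-good, and
  hence certified.
  By Lemma~\ref{lem:Reducts} and Corollary~\ref{cor:Step}, any two models of $T$
  of size $\kappa$ are related by a $\fp(2/m)$-perturbation for every $m$.
  So $\kappa\in\Cat(T,\fp)$.

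  Now suppose that $\kappa^{\aleph_0}=\kappa$ and $\kappa\notin\Sp(\Sigma)$.
  By Lemma~\ref{lem:Existence} there is a grounded $\Sigma$-bad tower $M$ of size
  $\kappa$.
  Let $N$ be a tower of size $\kappa$ which realises $\theta$.
  We claim that there is no $\fp(1)$-perturbation from $\widehat M$ to
  $\widehat N$.

  If there were one, we could identify the universes and obtain a $1$-chain $V$
  between $M$ and $N$.
  Let $\cV_m$ be the set of $\cL$-reducts of members of $V_m$, so
  $|\cV_m|\leq m$.
  For a $1$-invariant test, every inner sum in (C3) vanishes by (C2).
  Hence $N\sim_{1,0}M$.
  By Theorem~\ref{thm:Block}, there is a tower $A$ which shares the heads with $M$
  at all large depths and which is either equal to $N$ or certified.
  By Lemma~\ref{lem:Graph}, $A$ is $\Sigma$-bad and omits $\theta$.
  Since it omits $\theta$, it is not $N$.
  So it is certified, which contradicts Lemma~\ref{lem:Gamma}.
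\end{proof}

\subsection{The Lipschitz distance}

The systems of Theorem~\ref{thm:Realise} were made to order.
We now show that the Lipschitz distance between pure metric spaces can simulate
all of them.
We need the topometric Urysohn Lemma of \cite[Section~1]{BY:Lip}: if $p,q$ are
points of a compact topometric space and $0<r<d(p,q)$, then some continuous
$1$-Lipschitz function into $[0,r]$ takes the value $0$ at $p$ and $r$ at $q$.

\begin{prp}
  \label{prp:Lip}
  Let $T$ be a complete countable classical theory with infinite models and
  countably many sorts, and let $\fp$ be a perturbation system for $T$ as in
  Convention~\ref{conv:Sorts}.
  Then there is a complete theory $T'$ of bounded metric spaces in the empty
  signature, bi-interpretable with $T$, such that $\Cat(T',\Lip)=\Cat(T,\fp)$.
\end{prp}
\begin{proof}
  For each finite tuple of sorts the corresponding type space is compact and
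  metrisable.
  By the Urysohn Lemma and separability, it carries countably many continuous
  functions $\varphi$ into $[0,1]$ such that
  \begin{gather}
    \label{eq:Urysohn}
    \min\{d_\fp(p,q),1\}=\sup_\varphi|\varphi(p)-\varphi(q)|.
  \end{gather}
  Fix variables $x_0,x_1,\ldots$, infinitely many of each sort.
  Make a list $w_l(x_0,\ldots,x_l)$, for $l<\omega$, of all these functions applied
  to all suitable tuples of variables, and of the indicator functions of the
  equations $x_i=x_j$ between variables of the same sort.
  Repetitions are allowed.

  For $M\vDash T$ let $Z_l$ be the set of values in $M$ of the tuple
  $(x_0,\ldots,x_l)$.
  Let $Z_\infty=\{*\}$, and let $Z(M)$ be the disjoint union of all these sets.
  For distinct $a\in Z_l$ and $b\in Z_{l'}$ with $l\leq l'$, put
  $d(a,b)=2^{-l}h(a,b)$, where
  \begin{gather*}
    h(a,b)=
    \begin{cases}
      3/2 & \text{if $l'=l$ and $a,b$ have the same last coordinate,}\\
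      (5+w_l(a))/4 & \text{if $l'=l+1$ and $b$ extends $a$,}\\
      1 & \text{otherwise.}
    \end{cases}
  \end{gather*}
  To check the triangle inequality, take distinct points $a\in Z_l$, $b\in Z_{l'}$
  and $c\in Z_{l''}$ with $l\leq l'\leq l''$.
  Then $d(a,b)$ and $d(a,c)$ lie in $I_l=[2^{-l},3\cdot2^{-l-1}]$, and $d(b,c)$ is
  less than their sum.
  Their difference is at most $2^{-l-1}\leq d(b,c)$ if $l'\leq l+1$, and is zero
  otherwise.
  So $Z(M)$ is a metric space.
  It is complete, and its density character is $|M|$.

  The space $Z(M)$ is interpreted in $M$, uniformly in $M$.
  Conversely, the gaps in the set of distances make the following definable in
  $Z(M)$, again uniformly: the sets $Z_l$, the restriction maps $Z_{l+1}\to Z_l$,
  the relations of having the same last coordinate, and the $w_l$.
  The sort of $x_l$ is recovered as a quotient of $Z_l$, and the indicator
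  functions identify the different copies of each sort.
  Since the $w_l$ separate types, all the structure of $M$ is recovered.
  Thus we have a uniform bi-interpretation, and the spaces $Z(M)$ are, up to
  isometry, exactly the models of a complete theory $T'$.

  A $\fp(r)$-perturbation $M\to N$, applied coordinatewise, changes each $w_l$ by
  at most $r$.
  It therefore induces a $(1+r/5)$-bi-Lipschitz bijection $Z(M)\to Z(N)$.

  Conversely, let $g\colon Z(M)\to Z(N)$ be a $(1+\varepsilon)$-bi-Lipschitz
  bijection with $\varepsilon<1/6$.
  Distances in different intervals $I_l$ differ by a factor of at least $4/3$, so
  $g$ keeps each distance in its interval.
  A point lies in $Z_l$ exactly when $l$ is the largest index for which some
  distance from it lies in $I_l$.
  So $g$ preserves each $Z_l$.
  It also preserves the distinction between $h=1$ and $h\geq5/4$, and hence the
  restriction maps and the relations of having the same last coordinate.
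  It follows that $g(a_0,\ldots,a_l)=(f_0a_0,\ldots,f_la_l)$ for some bijections
  $f_i$ between the sorts.
  Moreover, $g$ changes $h$ by at most $3\varepsilon/2$, so it changes each $w_l$
  by at most $6\varepsilon<1$.
  Applied to the indicator functions, this shows that $f_i$ depends only on the
  sort of $x_i$.
  By \eqref{eq:Urysohn}, the resulting bijection $M\to N$ is a
  $\fp(6\varepsilon)$-perturbation.
\end{proof}

\subsection{The characterisation and its consequences}

Let $\Omega$ be the class of infinite cardinals $\kappa$ with
$\kappa^{\aleph_0}=\kappa$.
Under GCH these are the cardinals of uncountable cofinality.

\begin{thm}
  \label{thm:Main}
  For a class $K\subseteq\Omega$ the following are equivalent:
  \begin{enumerate}
  \item $K=\Omega\cap\Sp(\Sigma)$ for some $\Pi^1_2$ spectrum $\Sp(\Sigma)$.
  \item $K=\Omega\cap\Cat(T,\fp)$ for some countable continuous theory $T$ and
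    some perturbation system $\fp$.
  \item There is a complete stable theory $T$ of bounded metric spaces in the
    empty signature such that
    $\Cat(T,\Lip)=K\cup\{\kappa>\aleph_0\colon\kappa\notin\Omega\}$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Theorem~\ref{thm:Realise} and Proposition~\ref{prp:Lip} show that (i) implies
  (iii).
  Clearly (iii) implies (ii), and (ii) implies (i) by
  Proposition~\ref{prp:Upper}.
\end{proof}

\begin{cor}
  \label{cor:Examples}
  For each of the following conditions there is a complete theory of bounded
  metric spaces which is $\Lip$-$\kappa$-categorical, for uncountable $\kappa$,
  exactly when the condition holds:
  \begin{enumerate}
  \item $\kappa^{\aleph_0}>\kappa$.
  \item $\kappa\neq2^{\aleph_0}$.
  \item $\kappa$ is not strongly inaccessible.
  \item $\kappa^{\aleph_0}>\kappa$ or $\kappa$ is weakly compact.
  \end{enumerate}
\end{cor}
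\begin{proof}
  For (i), let $\Sigma$ be inconsistent.
  For (ii), consider structures consisting of a model $W\subseteq X$ of Robinson
  arithmetic and a relation $R\subseteq X\times W$.
  We have $|X|>2^{\aleph_0}$ if and only if, in every such structure on $X$,
  either $W$ is non-standard or two elements of $X$ have the same $R$-section.
  So the cardinals above the continuum form a $\Pi^1_2$ spectrum, and
  $2^{\aleph_0}$ is the least member of $\Omega$.
  For (iii), $\kappa$ is strongly inaccessible if and only if some structure of
  size $\kappa$ satisfies second order ZFC, and the negation of second order ZFC
  is an existential second order sentence.
  For (iv), an uncountable $\kappa$ is weakly compact if and only if every graph of
  size $\kappa$ has a complete or an independent subset of size $\kappa$.
\end{proof}

\begin{cor}
  There is a countable theory with a perturbation system for which the
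  categoricity cardinals and the non-categoricity cardinals both form proper
  classes.
  In particular, there is no cardinal above which categoricity up to perturbation
  always transfers upwards, and none above which it always transfers downwards.
\end{cor}
\begin{proof}
  The theory of Corollary~\ref{cor:Examples}(i) is categorical in every uncountable
  cardinal of countable cofinality, by K\"onig's Theorem.
  It is not categorical in $2^\lambda$ for any infinite $\lambda$.
\end{proof}

\begin{rmk}
  The same theory is $\Lip$-$\aleph_1$-categorical if and only if the continuum
  hypothesis fails.
  Being $\Lip$-$\aleph_\omega$-categorical, it has only approximately saturated
  non-separable models, by Hanson's theorem \cite{Hanson}.
  So approximately saturated models fail to be unique up to perturbation in every
  density character belonging to $\Omega$.
\end{rmk}

Theorem~\ref{thm:Main} does not describe the possible spectra outside $\Omega$,
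where all our examples are categorical.
Also, the argument depends on single elements which encode arbitrary infinite
sequences of instructions, so the theories involved are not superstable.
Finally, Proposition~\ref{prp:Lip} relies on the Lipschitz distance being
equally sensitive at all scales.

\begin{qst}
  Does an eventual form of Morley's Theorem hold up to perturbation for
  superstable theories, or on the class of cardinals of countable cofinality?
  Does it hold for the Gromov-Hausdorff or the Banach-Mazur distance?
\end{qst}

\end{document}
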